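\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{open}[theorem]{\sc Open problem}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\E{\mathcal E}
\def\B{\mathcal B}
\def\Cf{\mathcal C}
\def\X{\mathcal X}
\def\Im{\mathrm{Im}\,}

\begin{document}

\title{Uniqueness and symmetry breaking of sphalerons\\
in the spherically symmetric electroweak model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energy barrier between topologically distinct vacua of the
$SU(2)$ Higgs doublet model, in the class of spherically symmetric fields.
When the ratio $\mu$ of the Higgs mass to the $W$ mass is at most $1.6$,
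which includes the measured value, we prove that the Klinkhamer--Manton
sphaleron is the unique nontrivial solution of least energy and that its
energy is exactly the height of the barrier. For large $\mu$ both statements
fail: there are at least $\frac{\sqrt7}{2\pi}\log\mu-C$ pairs of
$CP$-violating solutions of lower energy. These ``bisphalerons'' were found
numerically in 1989. The proofs rest on Hardy decompositions whose weights
are built from the unknown solution.
\end{abstract}

\section{Introduction}

We consider static bosonic fields of the electroweak theory with zero weak
mixing angle. We identify $\CC^2$ with the quaternions $\HH$ and
$\mathfrak{su}(2)$ with $\Im\HH\simeq\RR^3$. A field consists of an
$\Im\HH$-valued one-form $A$ on $\RR^3$ and a map $\Phi:\RR^3\to\HH$. With
$D_i\Phi=\partial_i\Phi+\frac12A_i\Phi$ and
$F_{ij}=\partial_iA_j-\partial_jA_i+A_i\times A_j$, its energy is
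\begin{equation}\label{full}
\frac1{4\pi}\int_{\RR^3}\Big[\frac14\sum_{i,j}|F_{ij}|^2+2|D\Phi|^2
+\lambda(1-|\Phi|^2)^2\Big]dx,\qquad \lambda=\frac{\mu^2}2 .
\end{equation}
The only parameter is $\mu=M_H/M_W>0$; the normalization is that of \cite{BJ}.

\begin{definition}
A field is \emph{spherically symmetric} if it is gauge equivalent to
\[
A=(\chi(r)-1)\,\nu\,d\nu,\qquad \Phi=\nu\,\phi(r),\qquad r=|x|,\quad \nu=x/r,
\]
for some $\chi,\phi:(0,\infty)\to\CC$. Here a complex number is read as a
quaternion by replacing $i$ with $\nu\in\Im\HH$.
\end{definition}

This is the general spherical ansatz \cite{AKY,Yaffe}, in the radial gauge. Set
\[
N=1-|\chi|^2,\qquad \Lambda=\lambda r^2(1-|\phi|^2).
\]
Then \eqref{full} becomes $\E(\chi,\phi)=I_1+I_2+I_3$, where
\begin{gather*}
I_1=\int_0^\infty\Big[|\chi'|^2+\frac{N^2}{2r^2}\Big]dr,\qquad
I_2=\int_0^\infty\Big[2r^2|\phi'|^2+|\phi+\chi\bar\phi|^2\Big]dr,\\
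I_3=\lambda\int_0^\infty r^2(1-|\phi|^2)^2\,dr .
\end{gather*}
By a \emph{solution} we mean a pair of finite energy satisfying the field
equations
\begin{equation}\label{ODE}
\begin{cases}
\chi''=\big(|\phi|^2-N/r^2\big)\chi+\phi^2,\\
(r^2\phi')'=\frac12(1+|\chi|^2)\phi+\chi\bar\phi-\Lambda\phi,\\
\Im\big(\bar\chi\chi'+r^2\bar\phi\phi'\big)=0 .
\end{cases}
\end{equation}
The last one is the equation for the radial component of $A$. The problem is
invariant under the residual gauge transformations
$(\chi,\phi)\mapsto(e^{2i\gamma}\chi,e^{i\gamma}\phi)$, $\gamma\in\RR$, and
under complex conjugation, which represents the symmetry $CP$.

If the energy is finite, then $|\chi(0)|=1$, $\phi$ has a limit $\phi_\infty$
of modulus one, and
\begin{equation}\label{infty}
|\phi(r)-\phi_\infty|^2\le\frac{\E}{2r},\qquad
\chi+\phi_\infty^2\in H^1(0,\infty).
\end{equation}
(The second property uses Hardy's inequality for $\phi-\phi_\infty$.) Fixing
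the gauge at infinity gives the configuration space
\[
\Cf=\{(\chi,\phi):\ \E(\chi,\phi)<\infty,\ \phi_\infty=1\},
\]
with the distance
$\|\chi_1-\chi_2\|_{H^1}+\|r(\phi_1-\phi_2)'\|_{L^2}
+\|r(|\phi_1|^2-|\phi_2|^2)\|_{L^2}$.
The \emph{vacuum} is the constant pair $(-1,1)$. The \emph{sphaleron} is the
minimizer for
\[
E_*=\min\{\E(\chi,\phi):\ (\chi,\phi)\in\Cf\text{ is real-valued},\ \chi(0)=1\}.
\]
The \emph{barrier} is
\[
\B=\inf_{\gamma}\ \max_{\gamma}\ \E ,
\]
where $\gamma$ runs over the loops in $\Cf$, based at the vacuum, along which
$\chi(0)\in S^1$ has nonzero winding number. Our aim is to decide whether
$\B=E_*$.

\subsection{Physical background}

A loop of nonzero winding number describes a transition between vacua with
different Chern--Simons numbers, and such a transition changes the baryon
number. At finite temperature its rate is exponentially small in the height of
the barrier.

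Manton \cite{Manton} found these loops and proposed to obtain a saddle point
from them by a minimax argument, following Taubes \cite{Taubes}. Klinkhamer and
Manton \cite{KM} identified the expected saddle point with a solution of Dashen,
Hasslacher and Neveu \cite{DHN}, and named it the sphaleron. Burzlaff
\cite{Burzlaff} proved that this solution exists and is unstable. His existence
proof is a minimization among $CP$-invariant fields, so it does not show that
the sphaleron realizes the minimax.

That question has been studied numerically. Akiba, Kikuchi and Yanagida
\cite{AKY} computed a spherically symmetric path of least energy and found the
sphaleron at its top. Kunz and Brihaye \cite{KB} and Yaffe \cite{Yaffe} then
found that this picture changes at $\mu\approx12$. There a pair of
$CP$-violating solutions with lower energy branches off, and more pairs appear
as $\mu$ grows. They are called deformed sphalerons or bisphalerons; see
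\cite[Section 5]{Review}. The measured ratio is $\mu\approx1.56$.

We know of no proof of either half of this picture. In particular, it appears
that $\B=E_*$ had not been proved for any $\mu$, and that no bisphaleron had
been constructed.

\subsection{Main mathematical results}

Our first result identifies the barrier for a light Higgs boson.

\begin{theorem}[{\bf Uniqueness}]\label{Thm:Uniq}
Let $0<\mu\le1.6$. Every solution with $\E\le3.88$ is gauge equivalent to the
vacuum or to the sphaleron. Moreover,
\[
\B=E_*\le 3.88 .
\]
\end{theorem}

No symmetry under $CP$, sign condition or closeness to the sphaleron is assumed
here. Our second result shows that some upper bound on $\mu$ is necessary.

\begin{theorem}[{\bf Symmetry breaking}]\label{Thm:Break}
There are constants $\mu_0$ and $C$ such that the following hold for
$\mu\ge\mu_0$.
\begin{enumerate}
\item[(i)] $\B<E_*$, and $\B$ is the energy of a solution in $\Cf$ that differs
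from its complex conjugate.
\item[(ii)] $\Cf$ contains at least $\frac{\sqrt7}{2\pi}\log\mu-C$ pairs of
distinct, mutually conjugate solutions with energies in $(0,E_*)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The loop that gives $\B<E_*$ is a small deformation of Manton's loop. Hence for
$\mu\ge\mu_0$ the sphaleron does not realize the minimax even when fields
without symmetry are admitted.
\end{remark}

We also need the following description of the sphaleron. Its existence part is
due to \cite{Burzlaff}.

\begin{proposition}[{\bf Monotonicity}]\label{Prop:Mon}
For every $\mu>0$ there is exactly one real solution $(w_*,h_*)$ with
$w_*(0)=1$ and $h_*>0$ in $(0,\infty)$. It attains $E_*$, the function $w_*$ is
nonincreasing, and $h_*$ is nondecreasing. Furthermore $E_*\le8$ and
\begin{equation}\label{profile}
0\le 1-w_*\le3\sqrt r,\qquad 0\le 1-h_*^2\le\frac5{\lambda r^2+5}.
\end{equation}
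\end{proposition}

The method comes from the work of Ignat, Nguyen, Slastikov and Zarnescu
\cite{INSZ} on point defects in liquid crystals. They obtain monotonicity from
the cooperative structure of a radial system, divide perturbations by components
of the profile to read off the sign of a quadratic form (the Hardy
decomposition), and combine this with the mountain pass lemma.

Here we apply the Hardy decomposition to the $CP$-odd part of an arbitrary
solution, with a weight made from its $CP$-even part. The useful weight turns
out to be $\sqrt{1-(\mathrm{Re}\,\chi)^2}$. With the weight $h_*$, the same
device exhibits many negative directions when $\mu$ is large. We convert these
into solutions by an equivariant minimax, as Corlette and Wald \cite{CW} did for
harmonic maps between spheres.

Our results leave the following questions unanswered.

\begin{open}
Does $\B=E_*$ hold up to the numerical threshold $\mu\approx12$? For $\mu\le1.6$,
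can the energy bound in Theorem \ref{Thm:Uniq} be removed, and does the
identification of the barrier persist without spherical symmetry?
\end{open}

Section \ref{sec:mon} collects basic properties of solutions and proves
Proposition \ref{Prop:Mon}. Section \ref{sec:uniq} classifies the solutions of
low energy. Section \ref{sec:barrier} treats the minimax problems and completes
the proofs of both theorems. Three elementary computations are placed in the
appendix.

\section{Monotonicity}\label{sec:mon}

Throughout we write
\[
\chi=w+is,\qquad \phi=h+i\psi,\qquad u=1+w,\qquad v=1-w .
\]
The first two equations in \eqref{ODE} become
\begin{align}
w''&=-Nw/r^2+uh^2-v\psi^2,\label{eq:w}\\
s''&=\big(|\phi|^2-N/r^2\big)s+2h\psi,\label{eq:s}\\
(r^2h')'&=\big(\tfrac12|1+\chi|^2-\Lambda\big)h+s\psi,\label{eq:h}\\
(r^2\psi')'&=\big(\tfrac12|1-\chi|^2-\Lambda\big)\psi+sh.\label{eq:psi}
\end{align}
The real-linear map $M\phi=\frac12(1+|\chi|^2)\phi+\chi\bar\phi$ is symmetric,
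its eigenvalues are $\frac12(1\pm|\chi|)^2$, and
$\langle M\phi,\phi\rangle=\frac12|\phi+\chi\bar\phi|^2$. In this section and
the next we use the gauge $\chi(0)=1$.

\begin{lemma}\label{Lem:basic}
Every solution satisfies $|\chi|\le1$ and $|\phi|\le1$. There are
$a,b,\psi_0\in\RR$ such that, as $r\to0$,
\begin{equation}\label{exp}
\begin{gathered}
h=ar+O(r^3),\qquad \psi=\psi_0+O(r^2),\qquad s=\tfrac13a\psi_0r^3+O(r^5),\\
v=br^2+\tfrac1{10}\big(b\psi_0^2-3b^2-2a^2\big)r^4+O(r^6),
\end{gathered}
\end{equation}
and these expansions may be differentiated. Moreover:
\begin{enumerate}
\item[(i)] if $\psi_0=0$, then $s\equiv\psi\equiv0$;
\item[(ii)] if $a=0$, the solution is gauge equivalent to the vacuum;
\item[(iii)] if $a\ne0$, then $b>0$ and $|\chi|<1$ in $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $M\ge0$, the radial function $(|\phi|-1)_+\in H^1(\RR^3)$ is subharmonic,
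so it vanishes. Where $\chi\ne0$,
\begin{equation}\label{modchi}
|\chi|''\ge\Big(|\phi|^2+\frac{|\chi|(1+|\chi|)}{r^2}\Big)(|\chi|-1).
\end{equation}
As $|\chi|\to1$ at $0$ and at $\infty$, we get $|\chi|\le1$.

Let $e=|\chi-1|$, so that $e=O(\sqrt r)$. Near the origin, \eqref{ODE} gives
\begin{gather*}
v''-2v/r^2=O(e^2/r^2+h^2+e),\qquad (r^2h')'-2h=O(e|h|+r^2|h|+|s|),\\
(r^2\psi')'=O(e^2+r^2+|sh|),\qquad (\arg\chi)'=O(r^2|\phi'|).
\end{gather*}
We solve these by variation of constants, discarding the unbounded homogeneous
solutions. A first round gives $|h|+r|\phi'|=O(\sqrt r)$, $s=O(r^{5/2})$ and
$v=O(r)$. A second gives $h=O(r)$, $s=O(r^3)$ and $v=O(r^2|\log r|)$. A third
gives $v=O(r^2)$. Inserting these bounds into the exact equations yields
\eqref{exp}.

If $\psi_0=0$, regard \eqref{eq:s} and \eqref{eq:psi} as a linear system for
$(s,\psi)$. Its data at the origin vanish, so iteration of the corresponding
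Volterra equations gives (i).

If $a=0$, the same argument for $(s,h)$ gives $s\equiv h\equiv0$. Then $v\to0$
at infinity, by \eqref{infty}. Suppose $v\not\equiv0$. Since $v\ge0$ solves a
linear equation of the same type, $b>0$. Thus $v'>0$ up to a first critical
point. On that interval \eqref{eq:w} gives
\[
\big(r^2v'^2-\tfrac12N^2\big)'=2rv'^2+2r^2\psi^2vv'>0 .
\]
Hence $r^2v'^2>0$ at the critical point, which is absurd. So $\chi\equiv1$ and
$(r^2\psi')'=-\Lambda\psi$. Multiplying by $r\psi'$ and integrating gives
$I_2+3I_3=0$, which proves (ii).

If $a\neq0$, then $v\ge0$ and \eqref{exp} force $b>0$. The strong maximum
principle applied to \eqref{modchi} completes (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Mon}]
Truncating $w$ to $[-1,1]$ and replacing $h$ by $\min(|h|,1)$ does not increase
the energy. By \eqref{infty} and the direct method, $E_*$ is attained by a real
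solution with $h\ge0$, and then $h>0$ by the maximum principle. Conversely,
every real solution with $w(0)=1$ and $h>0$ has $a,b>0$, $|w|<1$ and $h<1$, and
tends to $(-1,1)$.

\medskip
\noindent\underline{Step 1: Sliding.} We use the sliding method \cite{BN} in the
variable $\log r$. Let $(w_1,h_1)$ and $(w_2,h_2)$ be two such solutions. For
$\sigma\ge1$ put $(w_\sigma,h_\sigma)(r)=(w_2,h_2)(\sigma r)$; below, the index
$1$ always refers to the first solution. We claim that
\begin{equation}\label{order}
w_\sigma\le w_1\quad\text{and}\quad h_\sigma\ge h_1\qquad\text{in }(0,\infty).
\end{equation}
This gives uniqueness (take $\sigma=1$ and exchange the solutions) and
monotonicity (take equal solutions).

Choose $R$ with $\lambda R^2\ge1$ such that both solutions satisfy $h\ge0.9$ and
$u\le0.1$ on $[R,\infty)$. Set $\xi=u_\sigma-u_1$ and $\eta=h_1-h_\sigma$. The
function $G(u)=u(1-u)(2-u)$ increases on $[0,0.1]$, and
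\begin{align*}
\xi''&\ge r^{-2}\big(G(u_\sigma)-G(u_1)\big)+h_\sigma^2\xi-u_1(h_1+h_\sigma)\eta,\\
(r^2\eta')'&\ge\tfrac12u_1^2\eta-\tfrac12h_\sigma(u_1+u_\sigma)\xi
+\lambda r^2(h_1^2+h_1h_\sigma+h_\sigma^2-1)\eta .
\end{align*}
These inequalities exclude a positive maximum of $\max(\xi,\eta)$ in
$(R,\infty)$. So \eqref{order} holds everywhere once it holds on $(0,R]$. By
\eqref{exp} and the limits at infinity, this is the case for large $\sigma$.

Regard $g=v/r^2$ and $f=h/r$ as radial functions on $\RR^5$. They are positive
and smooth, and the dilated pair satisfies
\begin{align*}
-\Delta g&=3g^2-r^2g^3+\sigma^2f^2(2-r^2g),\\
-\Delta f&=f\big[2g-\tfrac12r^2g^2+\sigma^2\lambda(1-r^2f^2)\big].
\end{align*}
The first solution satisfies the same system with $\sigma=1$. The system is
cooperative, and both right-hand sides increase strictly with $\sigma$. Hence,
if \eqref{order} holds for some $\sigma>1$, neither $g_\sigma-g_1$ nor
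$f_\sigma-f_1$ can have a zero in $\RR^5$. Both are then bounded away from zero
on $\overline{B_R}$, so \eqref{order} persists for slightly smaller $\sigma$.
The claim follows.

\medskip
\noindent\underline{Step 2: Bounds.} Lemma \ref{Lem:trial} with $\kappa=1$ and
$\kappa'=1+\sqrt\lambda$ gives $E_*\le8$. By the Cauchy--Schwarz inequality,
$1-w_*\le\sqrt{8r}$.

The function $h_0=(\lambda r^2/(\lambda r^2+5))^{1/2}$ satisfies
\[
(r^2h_0')'-2h_0+\lambda r^2(1-h_0^2)h_0=3h_0^5\ge0 ,
\]
while the same expression is nonpositive for $h_*$. Therefore
\[
\big(r^2h_*^2(h_0/h_*)'\big)'\ge\lambda r^2h_0h_*(h_0^2-h_*^2).
\]
On a maximal interval where $h_0>h_*$, the ratio $h_0/h_*$ would increase. It
could then not tend to $1$ at the right endpoint, finite or infinite. Thus
$h_*\ge h_0$.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

{\bf Strategy.} By Lemma \ref{Lem:basic} and the symmetries, a solution that is
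not $CP$-invariant may be assumed to start with $s,h,\psi>0$. In
\eqref{eq:s}--\eqref{eq:psi} these three functions reinforce one another. We
show that they stay positive for all $r$, which contradicts the condition
$s+2h\psi\to0$ at infinity. The energy bound keeps $h$ and $\psi$ positive. It
also forces $rh$ to grow at a definite rate, and this rate is what the Hardy
decomposition for $s$ requires.

\begin{lemma}\label{Lem:virial}
Every solution satisfies
\[
I_1\le\frac35\E,\qquad I_3\le\frac1{10}\E,\qquad
\int_0^\infty\Lambda\,dr=\frac14\E .
\]
\end{lemma}

\begin{proof}
Multiply the first equation of \eqref{ODE} by $r\chi'$ and the second by
$r\phi'$, and integrate. The boundary terms vanish along a suitable sequence of
radii, because the energy is finite. The two equations together give
$I_1=I_2+3I_3$, so that $\E=2I_2+4I_3$. The second alone gives
\[
\int_0^\infty2r^2|\phi'|^2dr+3I_3=4\int_0^\infty\langle M\phi,r\phi'\rangle\,dr
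\le\int_0^\infty\big[|M\phi|^2+4r^2|\phi'|^2\big]dr .
\]
Since $0\le M\le2$, we have $|M\phi|^2\le|\phi+\chi\bar\phi|^2$. Hence
$3I_3\le I_2$. This yields $I_3\le\E/10$ and $I_1=\E/2+I_3\le3\E/5$.

Next,
\[
\big(r^2\langle\phi,\phi'\rangle\big)'
=r^2|\phi'|^2+\tfrac12|\phi+\chi\bar\phi|^2-\Lambda|\phi|^2 .
\]
So $r^2\langle\phi,\phi'\rangle$ has a limit in $[-\infty,\infty)$. A negative
limit contradicts $|\phi|\le1=|\phi_\infty|$, and a positive one contradicts
$I_3<\infty$. Therefore $\int\Lambda|\phi|^2=I_2/2$ and
$\int\Lambda=I_2/2+I_3=\E/4$.
\end{proof}

For the rest of this section we assume
\begin{equation}\label{hyp}
\lambda\le1.28,\qquad \E(\chi,\phi)\le3.88 .
\end{equation}
The first condition is the same as $\mu\le1.6$.

\begin{lemma}\label{Lem:Sob}
Let $r_1\in(0,\infty]$, and suppose $s,h,\psi\ge0$ in $(0,r_1)$. If
$f\in\{h,\psi\}$ is positive in $(0,r_1)$, then $\lim_{r\to r_1}f(r)>0$.
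\end{lemma}

\begin{proof}
Regard $W=\lambda(1-|\phi|^2)\ge0$ as a function on $\RR^3$. By
\eqref{eq:h} and \eqref{eq:psi}, $-\Delta f\le Wf$ in $B_{r_1}\setminus\{0\}$.
If $f\to0$ at $r_1$, we test with $(f-\varepsilon)_+$ and let
$\varepsilon\to0$. This gives
\[
\int_{B_{r_1}}|\nabla f|^2\le\int_{B_{r_1}}Wf^2
\le S^{-1}\|W\|_{L^{3/2}}\int_{B_{r_1}}|\nabla f|^2,
\]
where $S=3(\pi/2)^{4/3}$ is the sharp Sobolev constant \cite{Talenti}. However,
by Lemma \ref{Lem:virial},
\[
\|W\|_{L^{3/2}}^3\le\|W\|_{L^1}\|W\|_{L^2}^2=\pi\E\cdot4\pi\lambda I_3
\le0.4\,\pi^2\lambda\E^2<77<S^3 .
\]
Thus $f\equiv0$, a contradiction.
\end{proof}

\begin{lemma}\label{Lem:growth}
Suppose $a>0$ and $s,h,\psi>0$ in $(0,r_1)$. Then
\[
m:=1+\frac{rh'}h\ge0.54\qquad\text{in }(0,r_1).
\]
\end{lemma}

\begin{proof}
Let $L(r)=\int_0^r\Lambda$. By Lemma \ref{Lem:virial}, \eqref{hyp} and the
Cauchy--Schwarz inequality,
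\[
0\le L(r)\le\min\Big\{\frac\E4,\Big(\frac{\lambda I_3r^3}3\Big)^{1/2}\Big\}
\le\bar L(r):=\min\{0.97,\ 0.407\,r^{3/2}\}.
\]
Similarly $|1-\chi|^2\le I_1r\le2.33\,r$, so that
\[
\tfrac12|1+\chi|^2\ge P(r):=\tfrac12\big(2-\sqrt{2.33\,r}\big)_+^2 .
\]
By \eqref{eq:h}, the function $Y=r^2h'/h+L$ satisfies
\[
Y'\ge P-\frac{(Y-L)^2}{r^2}.
\]
The function $Y_*$ of Lemma \ref{Lem:barrier} satisfies the opposite inequality,
and its only jump is downward. Hence, in the sense of distributions,
\[
(Y-Y_*)'+c\,(Y-Y_*)\ge0,\qquad c=\frac{Y+Y_*-2L}{r^2}.
\]
Near the origin $c=2/r+O(r^{-1/2})$ and $Y-Y_*\to0$. An integrating factor gives
$Y\ge Y_*$. Thus $rh'/h\ge(Y_*-\bar L)/r\ge-0.46$.
\end{proof}

We come to the main step.

\begin{proposition}\label{Prop:Hardy}
Suppose $a,\psi_0>0$ and $s,h,\psi>0$ in $(0,r_1)$. Then $s/\sqrt{1-w^2}$ is
increasing in $(0,r_1)$.
\end{proposition}

\begin{proof}
A dot denotes $r\,\frac{d}{dr}$. Set
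\[
q=1-w^2,\qquad \sigma=\frac s{\sqrt q},\qquad k=-\frac{\dot w}q,\qquad
X=\frac{r^2h^2}v,\qquad \tilde X=\frac{r^2\psi^2}u .
\]
Note that $N=q(1-\sigma^2)$ and $r^2|\phi|^2=vX+u\tilde X$. From \eqref{eq:w},
\begin{equation}\label{kX}
\dot k=k+w(1-\sigma^2-2k^2)-X+\tilde X,\qquad \dot X=(2m-uk)X .
\end{equation}
The weight $\omega=\sqrt q$ has $\dot\omega=wk\,\omega$. Hence \eqref{kX} gives
\[
\ddot\omega-\dot\omega
=\big[-k^2+w^2(1-\sigma^2)-wX+w\tilde X\big]\omega
=\big[r^2|\phi|^2-N-\Theta-\tilde X\big]\omega,
\]
where
\[
\Theta=k^2+X+\sigma^2-1 .
\]
The Hardy decomposition $s=\omega\sigma$ therefore turns \eqref{eq:s} into
\begin{equation}\label{Hardy}
\Big(\frac{q\,\dot\sigma}r\Big)^{\displaystyle\cdot}
=\frac qr\,(\Theta+\tilde X)\,\sigma+2r\omega h\psi .
\end{equation}
By \eqref{exp}, $q\dot\sigma/r\to0$ at the origin. So $\dot\sigma>0$ on every
interval $(0,r_2]\subset(0,r_1)$ on which $\Theta\ge0$. It remains to prove that
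$\Theta>0$.

The expansions \eqref{exp} give
\[
k=1+\Big(\frac{\psi_0^2}{10}+\frac b5-\frac{a^2}{5b}\Big)r^2+O(r^4),\qquad
\Theta=\Big(\frac{\psi_0^2}5+\frac{2b}5+\frac{3a^2}{5b}\Big)r^2+O(r^4).
\]
So $\Theta>0$ near the origin. Suppose that $\Theta$ has a first zero
$r_2<r_1$. Then $\dot\sigma>0$ on $(0,r_2]$ and $\dot\Theta(r_2)\le0$.

\medskip
\noindent\underline{Case 1:} $k(r_2)\ge0$. At $r_2$ we have
$1-\sigma^2=k^2+X$, and in particular $0<X\le1-k^2$. By \eqref{kX},
\[
\dot\Theta=2k^2(1-wk)+\big(2m-(3-w)k\big)X+2k\tilde X+2\sigma\dot\sigma .
\]
The first two terms have a nonnegative sum, by Lemmas \ref{Lem:growth} and
\ref{Lem:poly}. Hence $\dot\Theta(r_2)>0$, a contradiction.

\medskip
\noindent\underline{Case 2:} $k(r_2)<0$. Let $r_3$ be the last zero of $k$
before $r_2$. Since $\Theta(r_3)>0$, we have $X+\sigma^2>1$ at $r_3$. On
$[r_3,r_2]$ the function $\sigma$ increases, and so does $X$, by \eqref{kX}.
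Hence $\Theta(r_2)>0$, again a contradiction.
\end{proof}

\begin{proposition}\label{Prop:class}Under \eqref{hyp}, a solution is gauge equivalent to the vacuum or to the
sphaleron.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:basic}(ii) we may assume $a\neq0$. Using $\phi\mapsto-\phi$
and conjugation, we may assume $a>0$ and $\psi_0\ge0$.

If $\psi_0=0$, the solution is real. Lemma \ref{Lem:Sob} shows that $h$ has no
positive zero. By Proposition \ref{Prop:Mon}, the solution is the sphaleron.

If $\psi_0>0$, then $s,h,\psi>0$ on a maximal interval $(0,r_1)$. By Lemma
\ref{Lem:Sob}, $h$ and $\psi$ have positive limits at $r_1$. If $r_1<\infty$,
then $|w(r_1)|<1$ by Lemma \ref{Lem:basic}(iii). Proposition \ref{Prop:Hardy}
then gives $s(r_1)>0$, contradicting maximality. So $r_1=\infty$. But now
\eqref{infty} gives $s(\infty)=-2h(\infty)\psi(\infty)<0$, which contradicts
$s>0$.
\end{proof}

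\section{The barrier and symmetry breaking}\label{sec:barrier}

We return to the gauge $\phi_\infty=1$.

\subsection{The Palais--Smale condition}

Only energies below $9$ will occur. For these, \eqref{infty} gives
$|\phi-1|<\frac12$ on $[R,\infty)$, where $R=18$. Fix a smooth function $\zeta$
that equals $1$ near $0$ and vanishes on $[1,\infty)$. We write
\[
\chi=-1+(1+e^{2i\tau})\zeta+\hat\chi,\qquad
\phi=e^{i\beta}\varphi,\qquad \varphi=1+\hat\phi,
\]
where $\tau\in\RR/2\pi\mathbb Z$ and $z=(\hat\chi,\hat\phi,\beta)$ lies in the
Hilbert space $\mathcal H$ defined by these conditions:
\begin{itemize}
\item $\hat\chi\in H^1_0((0,\infty);\CC)$;
\item $\hat\phi\in H^1((0,\infty),r^2dr;\CC)$, and $\hat\phi$ is real on
$[R,\infty)$;
\item $\beta$ is real and constant on $(0,R]$, $r\beta'\in L^2$, and
$\beta(\infty)=0$.
\end{itemize}
Let $\X=(\RR/2\pi\mathbb Z)\times\mathcal H$. The set $\{\E<9\}\subset\X$ is a
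double cover of $\{\E<9\}\subset\Cf$, with $\tau$ and $\tau+\pi$ representing the
same field. On $\X$ we have $\E=\|T\|_{L^2}^2$, where
\[
T=\Big(\chi',\ \frac N{\sqrt2\,r},\ \sqrt2\,r\varphi',\ \sqrt2\,r\beta'\varphi,\
\varphi+e^{-2i\beta}\chi\bar\varphi,\ \sqrt\lambda\,r(1-|\varphi|^2)\Big).
\]
By the Hardy and Sobolev inequalities, $T$ is a smooth map into $L^2(0,\infty)$.

A critical point with $\E<9$ satisfies the first two equations in \eqref{ODE}.
These imply that the left-hand side of the third is constant. The variation
$(2i\zeta\chi,i\zeta\phi)$ shows that the constant is zero. So such critical
points are solutions.

\begin{lemma}\label{Lem:PS}
$\E$ satisfies the Palais--Smale condition on $\X$ at every level below $9$.
\end{lemma}

\begin{proof}
Let $x_j=(\tau_j,z_j)$ be a Palais--Smale sequence at such a level. Since
$\varphi_j\ge\frac12$ on $[R,\infty)$, the energy bound and Hardy's inequality
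show that $z_j$ is bounded. Along a subsequence, $\tau_j\to\tau$ and
$z_j\rightharpoonup z$. Put $x=(\tau,z)$ and $d_j=z_j-z=(\xi_j,\eta_j,\beta_j)$.
Then:
\begin{itemize}
\item $\xi_j\to0$ uniformly on bounded intervals, and $|\xi_j|^2/r\to0$ in $L^2$
by dominated convergence;
\item $\eta_j\to0$ uniformly on $[R,\infty)$, and $r|\eta_j|^2\to0$ in $L^2$ by
the compact embedding of radial $H^1(\RR^3)$ into $L^4$;
\item $\beta_j\to0$ uniformly.
\end{itemize}
So all terms of order at least two in $d_j$ tend to zero in $L^2$, and
\[
T(x_j)=T(x)+\partial_zT(x)d_j+o(1),\qquad
\partial_zT(x_j)d_j=\partial_zT(x)d_j+o(1).
\]
It follows that
\[
o(1)=\partial_z\E(x_j)d_j=2\|\partial_zT(x)d_j\|_{L^2}^2+o(1).
\]
The first, third and fourth components give $\xi_j',\,r\eta_j',\,r\beta_j'\to0$
in $L^2$. By Hardy's inequality, $\eta_j,\beta_j\to0$ in $L^2$. The last two
components then give $\xi_j,\,r\eta_j\to0$ in $L^2(R,\infty)$. Hence $d_j\to0$
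in $\mathcal H$.
\end{proof}

We use two standard consequences of the deformation lemma
\cite[Chapter II]{Struwe}, valid at levels where the Palais--Smale condition
holds. First, the minimax over a union of homotopy classes of paths with fixed
endpoints is a critical value, provided that it exceeds the values at the
endpoints. Second, suppose that an isometric involution preserves the functional
and acts freely on a sublevel set. Then the minimax values in that set over
compact invariant subsets of Krasnoselskii genus at least $j$ are critical. If
two of them coincide, the critical set at that level has genus at least two, and
so is infinite.

\begin{lemma}\label{Lem:MP}
If $\B<9$, then $\B>0$ and $\B$ is the energy of a solution.
\end{lemma}

\begin{proof}
If $\E(\chi_j,\phi_j)\to0$ in $\Cf$, then $\chi_j+1\to0$ in $H^1$. So $\E$ has a
positive infimum on $\{\chi(0)=1\}$. Every admissible loop meets this set, which
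gives $\B>0$. Now lift the loops to paths in $\X$ and apply Lemma \ref{Lem:PS}.
\end{proof}

\subsection{Manton's loop}

Let $(w,h)\in\Cf$ be real, with $w(0)=1$. For $|\theta|\le\pi/2$ define
\begin{equation}\label{loop}
\chi_\theta=\tfrac12\big(ue^{-2i\theta}-v\big),\qquad
\phi_\theta=1-(1-h)e^{-i\theta}\cos\theta .
\end{equation}
This is the spherically symmetric form of the loop in \cite{Manton}. It starts
and ends at the vacuum, passes through $(w,h)$ at $\theta=0$, and has
$\chi_\theta(0)=e^{-2i\theta}$. Writing $c=\cos\theta$, we find
\begin{gather*}
|\chi_\theta'|=c|w'|,\qquad |\phi_\theta'|=c|h'|,\\
1-|\chi_\theta|^2=c^2(1-w^2),\qquad 1-|\phi_\theta|^2=c^2(1-h^2),\\
|\phi_\theta+\chi_\theta\bar\phi_\theta|^2=c^2(1-c^2)(2h-v)^2+c^4h^2u^2 .
\end{gather*}
Therefore
\begin{equation}\label{loopE}
\begin{gathered}
\E(\chi_\theta,\phi_\theta)=\Gamma c^2+\big(\E(w,h)-\Gamma\big)c^4,\\
\Gamma=\int_0^\infty\big[w'^2+2r^2h'^2+(2h-v)^2\big]dr .
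\end{gathered}
\end{equation}
If $\Gamma<2\E(w,h)$, the energy along the loop has a unique and nondegenerate
maximum at $\theta=0$.

\subsection{Negative directions at the sphaleron}

\begin{lemma}\label{Lem:index}
For $\mu>1$ there is a space $V$ of perturbations $(\delta\chi,\delta\phi)=(0,i\psi)$,
with $\psi$ real and supported in $[\mu^{-1},1]$, on which the second variation
of $\E$ at the sphaleron is negative definite, and
\[
\dim V\ge\frac{\sqrt7}{2\pi}\log\mu-7 .
\]
\end{lemma}

\begin{proof}
We use the Hardy decomposition $\psi=h_*\vartheta$. By \eqref{eq:h}, half of the
second variation equals
\[
\int\Big[2r^2\psi'^2+\big((1-w_*)^2-2\Lambda\big)\psi^2\Big]dr
=2\int h_*^2\big[r^2\vartheta'^2-2w_*\vartheta^2\big]dr .
\]
By \eqref{profile}, $h_*^2w_*\ge1-5/(\lambda r^2)-3\sqrt r$. Put $t=\log r$ and
$\vartheta=r^{-1/2}g(t)$. The last integral is then at most
\begin{equation}\label{Sturm}
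\int_{-\log\mu}^0\Big[\dot g^2-\Big(\frac74-\epsilon(t)\Big)g^2\Big]dt,
\qquad \epsilon(t)=20\mu^{-2}e^{-2t}+6e^{t/2}.
\end{equation}
Note that $\int_{-\log\mu}^0\epsilon\,dt\le22$.

Let $\omega_0=\sqrt7/2$, and let $g$ be a nontrivial solution of the
Euler--Lagrange equation of \eqref{Sturm} that vanishes at $-\log\mu$. Its
Pr\"ufer angle, defined by $\tan\alpha=\omega_0g/\dot g$, satisfies
$\dot\alpha\ge\omega_0-\epsilon/\omega_0$. So $g$ has at least
\[
\frac1\pi\Big(\omega_0\log\mu-\frac{22}{\omega_0}\Big)-1
\]
interior zeros. By Sturm's theorem, the form \eqref{Sturm} has at least as many
negative Dirichlet eigenvalues.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:Uniq} and \ref{Thm:Break}}

\begin{proof}[Proof of Theorem \ref{Thm:Uniq}]
The first assertion is Proposition \ref{Prop:class}. Take the pair $(w,h)$ of
Lemma \ref{Lem:trial} with $\kappa=\kappa'=3/2$. Then $\Gamma=5/2$ and
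\[
\E(w,h)=\frac{53}{24}+\frac13+\frac{343}{324}+\frac{635}{2916}\lambda\in(3.6,3.88)
\qquad\text{for }0<\lambda\le1.28 .
\]
By \eqref{loopE}, $\B<3.88$. By Lemma \ref{Lem:MP}, $\B$ is the energy of a
solution other than the vacuum. That solution must be the sphaleron, so
$\B=E_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Break}]
We first observe that no solution in $\Cf$ with energy in $(0,E_*)$ is real.
Indeed, a real pair has $\chi(0)=\pm1$. If $\chi(0)=1$, its energy is at least
$E_*$. If $\chi(0)=-1$, the gauge-equivalent solution $(-\chi,i\phi)$ has $a=0$,
so its energy is zero by Lemma \ref{Lem:basic}(ii).

\medskip
\noindent\underline{Proof of (i).} Consider the loop \eqref{loop} through the
sphaleron. The number $2h-v=hu-v(1-h)$ is a difference of two nonnegative
numbers, so \eqref{profile} gives
\[
\Gamma\le E_*+4\int_0^\infty(1-h_*)^2dr\le E_*+\pi\sqrt{5/\lambda}.
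\]
Since $E_*$ is positive and nondecreasing in $\lambda$, we have $\Gamma<2E_*$
for large $\mu$. The loop then lifts to a smooth path $\gamma$ in $\X$ whose
energy has a unique and nondegenerate maximum at the sphaleron $\gamma(0)$.

For large $\mu$ we also have $\dim V\ge2$. Choose $z\in V\setminus\{0\}$
orthogonal to $\gamma'(0)$ with respect to the second variation. The function
$(\theta,\varepsilon)\mapsto\E(\gamma(\theta)+\varepsilon z)$ has a nondegenerate
local maximum at the origin. Going around the origin on a small half circle
produces an admissible loop on which $\E<E_*$. Thus $\B<E_*$. Lemma \ref{Lem:MP}
and the observation above finish the proof of (i).

\medskip
\noindent\underline{Proof of (ii).} Conjugation acts on $\X$ as the isometric
involution
\[
(\tau,\hat\chi,\hat\phi,\beta)\mapsto
\big(-\tau,\overline{\hat\chi},\overline{\hat\phi},-\beta\big).
\]
Its fixed points have $\tau\in\{0,\pi\}$, so they are real pairs with
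$\chi(0)=1$. Hence it acts freely on $\{\E<E_*\}$.

Let $d=\dim V$. A small sphere in $V$, centred at the sphaleron, lies in
$\{\E<E_*\}$, and the involution acts on it as the antipodal map. This sphere has
genus $d$. By Lemma \ref{Lem:PS} we obtain critical values
\[
0=c_1\le c_2\le\dots\le c_d<E_* .
\]
The critical set at level $0$ consists of the two lifts of the vacuum, so
$c_2>0$. Either $c_2,\dots,c_d$ are distinct, or one of these levels carries
infinitely many critical points. In both cases, projection to $\Cf$ gives at
least $d-1$ conjugate pairs of solutions with energies in $(0,E_*)$. None of
these solutions is real, and Lemma \ref{Lem:index} bounds $d$ from below.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{Lem:trial}
For $\kappa,\kappa'>0$ let $w=2(1+\kappa r)e^{-\kappa r}-1$ and
$h=1-e^{-\kappa'r}$. Then
\begin{gather*}
\int w'^2=\kappa,\qquad \int\frac{N^2}{2r^2}=\frac{17\kappa}{36},\qquad
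\int2r^2h'^2=\frac1{2\kappa'},\\
I_3=\frac{635\,\lambda}{864\,\kappa'^3},\qquad \int h^2u^2\le\frac5\kappa .
\end{gather*}
If $\kappa'=\kappa$, then $\int h^2u^2=\frac{343}{216\kappa}$ and
$\int(2h-v)^2=\frac1\kappa$.
\end{lemma}

\begin{proof}
All the integrands but the second are polynomials times exponentials. The second
integral equals $8\kappa\int_0^\infty x^{-2}(p^2-2p^3+p^4)\,dx$, where
$p=(1+x)e^{-x}$. For $j\geq2$,
\[
x^{-2}p^j=-\Big(\frac{e^{-jx}}x\Big)'+\sum_{l=2}^j\binom jl x^{l-2}e^{-jx}.
\]
The boundary terms cancel in the combination $p^2-2p^3+p^4$. What remains is
$\frac12-\frac{20}9+\frac{57}{32}=\frac{17}{288}$.
\end{proof}

\begin{lemma}\label{Lem:poly}
If $m\ge0.54$, $|w|\le1$, $0\le k\le1$ and $0\le X\le1-k^2$, then
\[
2k^2(1-wk)+\big(2m-(3-w)k\big)X\ge0 .
\]
\end{lemma}

\begin{proof}
The expression is nondecreasing in $m$, and affine in each of $X$ and $w$. It is
nonnegative for $X=0$. So it suffices to take $m=0.54$, $X=1-k^2$ and $w=\pm1$.
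For $w=1$ it equals $2(1-k)\big(m(1+k)-k\big)\ge0$. For $w=-1$ it equals
$2(1+k)\big(3k^2-(2+m)k+m\big)$, and this is positive because
$2.54^2<12\cdot0.54$.
\end{proof}

\begin{lemma}\label{Lem:barrier}
Let $\bar L$ and $P$ be as in the proof of Lemma \ref{Lem:growth}. There is a
piecewise $C^1$ function $Y_*$ on $(0,\infty)$, continuous except for one
downward jump, such that $Y_*=r+O(r^{3/2})$ at the origin and
\[
Y_*'+\frac1{r^2}\max_{0\le l\le\bar L(r)}(Y_*-l)^2\le P,\qquad
\bar L-Y_*\le0.46\,r .
\]
\end{lemma}

\begin{proof}
On $(0,1.1]$ put
\[
Y_*=r\,p(x),\qquad x=\sqrt{2.33\,r}\le1.601,\qquad
p(x)=1-\frac{4x}7+\frac{x^2}{24}+\frac{x^3}{100}.
\]
On this range $p$ decreases and $p\ge0.232$, while $\bar L/r\le0.427$. Hence
$\bar L\le2Y_*$. So the maximum is attained at $l=0$, and
$\bar L-Y_*\le\bar L/2\le0.22\,r$. Moreover,
\begin{align*}
Y_*'+p^2={}&2-2x+\Big(\frac{16}{49}+\frac16\Big)x^2
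+\Big(\frac9{200}-\frac1{21}\Big)x^3\\
&+\Big(\frac1{576}-\frac2{175}+\frac x{1200}+\frac{x^2}{10^4}\Big)x^4
\ \le\ 2-2x+\frac{x^2}2=P .
\end{align*}
Note that $Y_*(1.1)\ge0.255$.

On $(1.1,\infty)$ let $Y_*$ be continuous and piecewise affine, starting from the
value $0.254$, with the slopes given in the table.
\[
\begin{array}{c|c|c|c}
\text{interval}&Y_*'&Y_*\text{ at the right end}
&\text{upper bound for }(\bar L-Y_*)/r\\ \hline
(1.1,\,1.3]&-0.08&0.238&0.281\\
(1.3,\,1.55]&-0.152&0.2&0.378\\
(1.55,\,1.784]&-0.2116&0.1504\ldots&0.46\\
(1.784,\,\infty)&-0.2116& &0.46
\end{array}
\]
In the first three rows $(\bar L-Y_*)/r=0.407\sqrt r-Y_*/r$ is increasing, so it
suffices to evaluate it at the right endpoints. In the last row we use
$\bar L\le0.97$, the inequality $0.97-Y_*(1.784)<0.46\cdot1.784$, and
$0.2116<0.46$. Finally, $Y_*/r\le0.231$ throughout $(1.1,\infty)$. Since
$0.281^2<0.08$, $0.378^2<0.152$ and $0.46^2=0.2116$, the left-hand side of the
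differential inequality is nonpositive in every row.
\end{proof}

\end{document}
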